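\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Umch}[1]{\text{$\Upsilon$-$\mathrm{mch}$}(#1)}
\newcommand{\Emch}[1]{\text{$\Upsilon$-$\mathrm{mch}$}^{(2)}(#1)}
\newcommand{\full}{\mathit{full}}
\newcommand{\Full}{\mathit{Full}}
\newcommand{\sq}[4]{\begin{array}{|c|c|}\hline #1 & #2\\ \hline #3 & #4\\ \hline\end{array}}

\title{Counting patterns in column strict fillings\\ with the product rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Harmse and Remmel found the generating function for column strict
fillings of a $k \times n$ rectangle by the number of matches of a set of
two-column patterns. We prove their formula in a few lines. After one parameter
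$s$ is added, the product rule shows that the generating function satisfies
$\partial W/\partial s = W^2$, and the formula is the resulting relation between
its values at $s=0$ and $s=1$. No symmetric functions, involutions,
inclusion-exclusion or clusters are used. The same computation gives their two
formulas for alternating fillings. We also give a short proof of their
classification of degenerate patterns, without the hypothesis that the pattern
is a standard tableau.
\end{abstract}

\section{Introduction}

For positive integers $n$ and $k$, a \emph{column strict filling} of the
rectangle with $k$ rows and $n$ columns places each of $1,\ldots,kn$ in its own
cell so that every column increases upward. We write $\F_{n,k}$ for the set of
these fillings, and $F(i,j)$ for the entry of $F$ in row $i$ and column $j$,
counted from the lower left corner. For instance, $\F_{2,2}$ consists of
\[
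\sq{2}{4}{1}{3}\quad \sq{3}{4}{1}{2}\quad \sq{4}{3}{1}{2}\quad
\sq{3}{4}{2}{1}\quad \sq{4}{3}{2}{1}\quad \sq{4}{2}{3}{1}\,.
\]

Fillings with one row are permutations. Two classical facts about permutations
are that their exponential generating function by number of rises is
$(1-x)/(e^{(x-1)t}-x)$, and that alternating permutations have exponential
generating function $\sec t+\tan t$ \cite{Andre}. Harmse and Remmel \cite{HR}
extended both facts to arbitrary $k$. Our purpose is to give simpler proofs of
these extensions.

The \emph{reduction} of an array of distinct integers is obtained by relabeling
its entries $1,2,\ldots$ while keeping their relative order.

\begin{definition}
Let $\Upsilon \subseteq \F_{2,k}$, $F \in \F_{n,k}$ and $1 \le i<n$.
\begin{enumerate}
\item $F$ has an {\bf $\Upsilon$-match at $i$} if the reduction of columns $i$
and $i+1$ of $F$ lies in $\Upsilon$. The number of such $i$ is $\Umch{F}$.
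\item $F$ is {\bf full} if it has an $\Upsilon$-match at each of
$1,\ldots,n-1$. The full fillings in $\F_{n,k}$ form a set $\Full_n^\Upsilon$,
whose size is $\full_n^\Upsilon$. In particular $\full_1^\Upsilon=1$.
\end{enumerate}
\end{definition}

When $\Upsilon=\{P\}$ we write $P$ in place of $\Upsilon$. The main theorem of
Harmse and Remmel says that the numbers $\full_n^\Upsilon$ determine the series
\[
D^\Upsilon(x,t)=1+\sum_{n\ge1}\frac{t^n}{(kn)!}\sum_{F\in\F_{n,k}}x^{\Umch{F}}.
\]

\begin{theorem}[{\cite[Theorem 2]{HR}}]\label{thm:D}
For every $k\ge1$ and every $\Upsilon\subseteq\F_{2,k}$,
\begin{equation}\label{eq:D}
D^\Upsilon(x,t)=\frac{1-x}{1-x+\sum_{n\ge1}\frac{((x-1)t)^n}{(kn)!}\,\full_n^\Upsilon}.
\end{equation}
\end{theorem}

The proof in \cite{HR} applies a homomorphism to the ring of symmetric
functions, expands the result over brick tabloids, and cancels terms with a
sign-reversing involution. Formulas of this shape for words are older; see
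Fr\"oberg \cite{Fr}, Carlitz, Scoville and Vaughan \cite{CSV}, Gessel \cite{Ge},
and Goulden and Jackson \cite[Section 4.2]{GJbook}. The simplest earlier proof
of Theorem \ref{thm:D} that we know is by the cluster method of Goulden and
Jackson \cite{GJ}, which Pan and Remmel \cite[Section 2]{PR} carried out for
these fillings. One sums over all ways to mark a subset of the matches, factors
each marked filling uniquely into maximal clusters, identifies the clusters with
full fillings, and sums over the number of factors. The theorem also follows
from a result of Pitman and You \cite{PY} on $1$-dependent processes. They
introduce random marks and condition on the first mark, and then use a duality
to pass from runs of failures to runs of successes.

The proof given here replaces these constructions by one differentiation. It has
no marked objects and no factorization to define or prove unique. The only count
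in it is the number of ways to put two \emph{arbitrary} fillings side by side,
a count on which the cluster proof also relies. The cluster proof is itself
short, so the gain over it lies more in what must be constructed and checked
than in length.

The differential equation that we use has a precedent. For $k=1$ and
$\Upsilon=\{12\}$, our series $W$ is the generating function for the face
polynomials of permutohedra. Buchstaber \cite{Bu} computed that series by
solving $W'=W^2$, which he obtained from the fact that a facet of a
permutohedron is a product of two permutohedra; see also
\cite[Section 2]{Fe}. Chebikin \cite[Section 6]{Ch} derived a differential
equation for alternating descents by cutting a permutation at an arbitrary
position. Our observation is that, for a suitable weight, Buchstaber's equation
holds for every $k$ and $\Upsilon$, as an instance of the product rule.

The same argument handles alternating fillings. Let $\F^{(2)}_{n,k}$ be the set
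of $F\in\F_{n,k}$ with an $\Upsilon$-match at every odd $i<n$, and let
$\Emch{F}$ be the number of $\Upsilon$-matches of $F$ at even positions.

\begin{theorem}[{\cite[Theorem 7]{HR}}]\label{thm:E}
For every $\Upsilon\subseteq\F_{2,k}$,
\[
1+\sum_{n\ge1}\frac{t^{2n}}{(2kn)!}\sum_{F\in\F^{(2)}_{2n,k}}x^{\Emch{F}}
=\frac{1}{1-\sum_{n\ge1}\frac{(x-1)^{n-1}t^{2n}}{(2kn)!}\,\full_{2n}^\Upsilon}.
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 8]{HR}}]\label{thm:O}
For every $\Upsilon\subseteq\F_{2,k}$,
\[
\sum_{n\ge1}\frac{t^{2n-1}}{(k(2n-1))!}\sum_{F\in\F^{(2)}_{2n-1,k}}x^{\Emch{F}}
=\frac{\sum_{n\ge1}\frac{(x-1)^{n-1}t^{2n-1}}{(k(2n-1))!}\,\full_{2n-1}^\Upsilon}
{1-\sum_{n\ge1}\frac{(x-1)^{n-1}t^{2n}}{(2kn)!}\,\full_{2n}^\Upsilon}.
\]
\end{theorem}

At $x=0$ these series count the \emph{$\Upsilon$-alternating} fillings, whose
matches are at exactly the odd positions. If also $k=1$ and $\Upsilon=\{12\}$,
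they are $\sec t$ and $\tan t$. The remaining general formula of \cite{HR}, for
nonoverlapping matches, already has an elementary proof there, and we do not
revisit it.

The paper is organized as follows. Section 2 records the one standard fact about
generating functions that we need. Section 3 proves Theorems \ref{thm:D},
\ref{thm:E} and \ref{thm:O}. Section 4, which is independent of Section 3,
determines the patterns $P$ with $\full_n^P=1$ for all $n$.

\section{Products of generating functions}

All series are formal Laurent series in $t$ with coefficients in
$\mathbb{Q}[x,s]$. Such a series is invertible when its lowest coefficient is a
nonzero rational number. A prime denotes $\partial/\partial s$, and $W(0)$ and
$W(1)$ denote the values of a series $W$ at $s=0$ and $s=1$.

For a function $u$ that assigns to each filling with $k$ rows an element of
$\mathbb{Q}[x,s]$, put
\[
G(u)=\sum_{n\ge1}\frac{t^n}{(kn)!}\sum_{F\in\F_{n,k}}u(F).
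\]
For $F\in\F_{n,k}$ and $1\le i<n$, let $F_{\le i}$ be the reduction of the first
$i$ columns of $F$, and let $F_{>i}$ be the reduction of the other columns. The
following lemma is the usual rule for multiplying exponential generating
functions.

\begin{lemma}\label{lem:prod}
For any two such functions $u$ and $v$,
\[
G(u)\,G(v)=\sum_{n\ge1}\frac{t^n}{(kn)!}\sum_{F\in\F_{n,k}}\ \sum_{i=1}^{n-1}
u(F_{\le i})\,v(F_{>i}).
\]
\end{lemma}

\begin{proof}
Each pair in $\F_{i,k}\times\F_{n-i,k}$ equals $(F_{\le i},F_{>i})$ for exactly
$\binom{kn}{ki}$ fillings $F\in\F_{n,k}$, one for each choice of the set of
entries in the first $i$ columns. It remains to note that
$\frac{t^n}{(kn)!}\binom{kn}{ki}=\frac{t^i}{(ki)!}\cdot\frac{t^{n-i}}{(k(n-i))!}$.
\end{proof}

\section{The proofs of Theorems \ref{thm:D}, \ref{thm:E}, and \ref{thm:O}}

Let $\chi_i(F)$ be $1$ if $F$ has an $\Upsilon$-match at $i$, and $0$ otherwise.

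\bigskip
\noindent{\bf Proof of Theorem \ref{thm:D}.}

\medskip
\noindent For $F\in\F_{n,k}$, put
\[
w(F)=\prod_{i=1}^{n-1}\bigl(s+(x-1)\chi_i(F)\bigr),
\]
and let $W=G(w)$. Each factor of $w(F)$ has derivative $1$, and deleting the
$i$-th factor leaves $w(F_{\le i})\,w(F_{>i})$. So the product rule and Lemma
\ref{lem:prod} give
\begin{equation}\label{eq:ode}
W'=W^2.
\end{equation}
Since $W=t/k!+\cdots$ is invertible, this says that $(1/W)'=-1$. Hence
$1/W(1)=1/W(0)-1$, that is,
\begin{equation}\label{eq:solved}
1+W(1)=\frac{1}{1-W(0)}.
\end{equation}
At $s=1$ we have $w(F)=x^{\Umch{F}}$. At $s=0$ we have $w(F)=(x-1)^{n-1}$ if $F$
is full, and $w(F)=0$ if not. Thus \eqref{eq:solved} reads
\[
D^\Upsilon(x,t)=\frac{1}{1-\sum_{n\ge1}\frac{(x-1)^{n-1}t^n}{(kn)!}\,\full_n^\Upsilon},
\]
which is \eqref{eq:D} with the factor $1-x$ cancelled. \qed

\bigskip
To relate this to the cluster method, note that the solution of \eqref{eq:ode}
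is $W=\sum_{m\ge1}s^{m-1}W(0)^m$. Its $m$-th term is the sum over factorizations
into $m$ clusters. Here that expansion is a consequence of the proof rather than
a step in it.

\bigskip
\noindent{\bf Proof of Theorems \ref{thm:E} and \ref{thm:O}.}

\medskip
\noindent If $\Upsilon$ is empty, the two identities are $1=1$ and $t/k!=t/k!$.
Assume that it is not. For $F\in\F_{n,k}$, put
\[
v(F)=\prod_{\substack{1\le i<n\\ i\text{ odd}}}\chi_i(F)
\prod_{\substack{1\le i<n\\ i\text{ even}}}\bigl(s+(x-1)\chi_i(F)\bigr),
\]
and write $G(v)=E+O$, where $E$ is even in $t$ and $O$ is odd in $t$. Only the
factors at even positions involve $s$. For even $i$, deleting the $i$-th factor
leaves $v(F_{\le i})\,v(F_{>i})$, because a shift by $i$ preserves the parity of
positions. Apply Lemma \ref{lem:prod}, with $u$ equal to $v$ on fillings with an
even number of columns and to $0$ on the others. This gives $(E+O)'=E(E+O)$, so
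\[
E'=E^2 \qquad\text{and}\qquad O'=EO.
\]
Since $E=|\Upsilon|\,t^2/(2k)!+\cdots$ is invertible, we get $(1/E)'=-1$ and
$(O/E)'=0$. Therefore
\begin{equation}\label{eq:EO}
1+E(1)=\frac{1}{1-E(0)}
\qquad\text{and}\qquad
O(1)=O(0)\,\frac{E(1)}{E(0)}=\frac{O(0)}{1-E(0)}.
\end{equation}
At $s=1$, the weight $v(F)$ is $x^{\Emch{F}}$ on $\F^{(2)}_{n,k}$ and $0$
elsewhere. At $s=0$, it is $(x-1)^{m-1}$ on full fillings with $2m-1$ or $2m$
columns, and $0$ on fillings that are not full. So the two identities in
\eqref{eq:EO} are Theorems \ref{thm:E} and \ref{thm:O}. \qed

\section{Computing $\full_n^P$}

The formulas above are explicit whenever the numbers $\full_n^\Upsilon$ are
known, and the easiest case is that in which they all equal $1$. Following
\cite{HR}, call $P\in\F_{2,k}$ \emph{degenerate} if, for each $1\le i<k$, we have
$P(i+1,1)=P(i,1)+1$ or $P(i+1,2)=P(i,2)+1$. For a standard tableau $P$, it is
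shown in \cite[Theorem 13]{HR} that $\full_n^P=1$ for all $n$ exactly when $P$
is degenerate. One direction of that proof is a case analysis of a directed graph
on the cells. The other shuffles the entries lying between two successive entries
of a column. We show that counting these shuffles exactly gives both directions,
for every $P\in\F_{2,k}$.

If a column has entries $c_1<\cdots<c_k$, put $c_0=-\infty$ and $c_{k+1}=\infty$.
For $0\le i\le k$, call the open interval $(c_i,c_{i+1})$ \emph{gap $i$} of the
column. Let $a_i$ be the number of entries of the first column of $P$ in gap $i$
of the second. Let $b_i$ be the number of entries of the second column in gap $i$
of the first. We always have $a_0b_0=a_kb_k=0$, as one sees from the columns
containing $1$ and $2k$. Hence $P$ is degenerate if and only if $a_ib_i=0$ for
all $0\le i\le k$.

\begin{theorem}\label{thm:deg}
For every $P\in\F_{2,k}$,
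\begin{equation}\label{eq:three}
\full_3^P=\prod_{i=0}^k\binom{a_i+b_i}{b_i}.
\end{equation}
If $P$ is degenerate, then $\full_n^P=1$ for all $n\ge1$. Otherwise
$\full_n^P\ge2$ for all $n\ge3$.
\end{theorem}

\begin{proof}
For $F\in\Full_n^P$, let $g_i(F)$ be the number of entries of $F$ in gap $i$ of
its last column. A filling is determined by the relative order of its entries,
and a new column forms a $P$-match with column $n$ exactly when it has $b_i$
entries in gap $i$ of column $n$ for each $i$. So to extend $F$ to a full filling
with $n+1$ columns is to shuffle, within each gap $i$, an increasing list of
$b_i$ new entries with the $g_i(F)$ old ones. Thus
\begin{equation}\label{eq:ext}
\full_{n+1}^P=\sum_{F\in\Full_n^P}\ \prod_{i=0}^k\binom{g_i(F)+b_i}{b_i}.
\end{equation}
For $n=2$ the only term is $F=P$, and $g_i(P)=a_i$. This proves
\eqref{eq:three}. Also \eqref{eq:ext} shows that $\full_{n+1}^P\ge\full_n^P$. So
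if $P$ is not degenerate, then $\full_n^P\ge\full_3^P\ge2$ for $n\ge3$.

Now let $P$ be degenerate. By \eqref{eq:ext}, it suffices to show that
$g_i(F)=0$ whenever $F\in\Full_n^P$ and $b_i>0$. We use induction on $n$, the
case $n=1$ being clear. Let $n\ge2$, and let $I$ be gap $i$ of column $n$. As
$a_i=0$, no entry of column $n-1$ lies in $I$. Hence $I$, together with its one
or two finite endpoints, lies in a single gap $J$ of column $n-1$, say gap $j$.
Those endpoints are entries of column $n$, so $b_j>0$. By the induction
hypothesis for $F_{\le n-1}$, no entry of the first $n-1$ columns lies in $J$.
So none lies in $I$, and $g_i(F)=0$.
\end{proof}

\end{document}
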